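\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand\Spf{\operatorname{Spf}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\ord{\operatorname{ord}}
\newcommand\rk{\operatorname{rk}}
\newcommand\spc{\mathrm{sp}}
\newcommand\ol{\overline}
\newcommand\fX{\mathfrak X}
\newcommand\fV{\mathfrak V}
\newcommand\fm{\mathfrak m}
\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}

\begin{document}

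\title{Linear growth of cohomology in Galois covers of proper rigid spaces in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth proper rigid space of dimension $d$ over an algebraically closed nonarchimedean field of characteristic $p$, with no assumption on its reduction. We show that the first mod $p$ Betti number of a finite étale Galois cover of $X$ is bounded linearly in the degree of the cover. The same holds for the cohomology of a fixed vector bundle in degrees $0$, $1$, $d-1$ and $d$. The main tool is a Harnack inequality for wild ramification.
\end{abstract}

\textit{2020 Mathematics Subject Classification:} 14G22, 14F35, 14G17

\textit{Keywords:} rigid spaces, formal models, étale fundamental group, wild ramification, Cartier operator

\tableofcontents

\section{Introduction}

\subsection{Motivation}

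The Betti numbers of the finite covers of a compact complex manifold grow at most linearly in the degree, because a triangulation lifts to every cover. For a proper rigid space there is no such argument. Coherent cohomology is finite-dimensional by Kiehl's theorem \cite{Kiehl}, and over $\mathbb C_p$ the mod $p$ cohomology is finite by Scholze's theorem \cite{Scholze}. These results concern one cover at a time.

In degree one the problem is tied to the fundamental group. Achinger, Hübner, Lara and Stix \cite[\S1]{AHLS} record the expectation that the étale fundamental group $\Pi$ of a smooth proper rigid space over $\mathbb C_p$ is topologically finitely generated, and attribute the question to Zavyalov. They prove finite generation of the tame fundamental group over every algebraically closed nonarchimedean field, and identify wild ramification along the special fiber of a formal model as the obstacle to going further. The question makes equal sense in characteristic $p$. By Schreier's inequality, a positive answer would give
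\begin{equation}\label{eq:schreier}
\dim H^1(U,\mathbb F_p)\le c\,[\Pi:U]
\end{equation}
for all open subgroups $U\subseteq\Pi$, with $c$ independent of $U$. The tame quotient does not control the left-hand side, since both the cover defined by $U$ and its $\mathbb F_p$-torsors may be wild.

In this paper we prove \eqref{eq:schreier} for all open normal subgroups when the base field has characteristic $p$. The space need not be algebraic, and it need not have a formal model with projective special fiber. This falls short of the question in \cite{AHLS}: we do not prove that $\Pi$ is finitely generated, and we do not treat mixed characteristic.

\subsection{Main theorems}

Throughout, $C$ is a complete algebraically closed nonarchimedean field of characteristic $p>0$, with valuation ring $\cO_C$, maximal ideal $\fm$ and residue field $k$. We let $X$ be a connected smooth proper rigid space of dimension $d\ge1$ over $C$. A \emph{Galois cover} is a torsor $\pi\colon X'\to X$ under a finite group $G$.

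\begin{thm}\label{thm:main}
For every vector bundle $E$ on $X$ there is a constant $c=c(X,E)$ such that
\[
\dim_C H^u(X',\pi^*E)\le c\cdot\deg\pi\qquad\text{for }u\in\{0,1,d-1,d\}
\]
and for every Galois cover $\pi\colon X'\to X$.
\end{thm}

\begin{cor}\label{cor:main}
There is a constant $c=c(X)$ such that every open normal subgroup $U$ of $\Pi=\pi_1^{\text{\rm ét}}(X)$ satisfies \eqref{eq:schreier}. If $d\le3$, then all Hodge numbers and all mod $p$ Betti numbers of the Galois covers of $X$ are bounded linearly in the degree.
\end{cor}

The linear order of growth cannot be improved, as one sees from the product of a curve of genus at least two with a projective space.

The proof rests on the fact that wild ramification is spread evenly over $X$. For a divisorial point $x\in X$, let $\delta_\pi(x)\ge0$ be the valuation of the different of $\pi$ above $x$ (Definition~\ref{def:divisorial}).

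\begin{thm}[Harnack inequality for the different]\label{thm:harnack}
For any two divisorial points $x,y\in X$ there is a constant $c=c(X,x,y)$ such that
\[
|\delta_\pi(x)-\delta_\pi(y)|\le c
\]
for every Galois cover $\pi$ of $X$.
\end{thm}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

We fix one formal model $\fX$ of $X$ whose special fiber has projective irreducible components. For each cover we construct a lattice $\cM$ in $\pi_*\omega_{X'}$ and bound the cohomology of its reduction. There are three steps.

\begin{itemize}
\item (Positivity) We define $\cM$ as the image of a high iterate of the Cartier operator on the normalization of $\fX$ in $X'$. Near each component, a twist of $\cM$ that does not depend on the cover is globally generated. This use of Frobenius and Castelnuovo--Mumford regularity follows Keeler \cite{Keeler} and Schwede \cite{Schwede}.
\item (Harnack inequality) Applying a two-constants theorem to norms of sections of $\cM$, we show that the sizes of $\cM$ along the different components are uniformly comparable. This imitates the compactness of quasi-plurisubharmonic functions on a compact complex manifold. It is the step that uses the Galois hypothesis.
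\item (Vanishing) It follows that multiplication by a section of bounded degree on $\cM$ factors through a Frobenius pushforward, much as multiplication by a test element does in tight closure theory \cite{HH}. We deduce a uniform vanishing theorem, dual in form to the lemma of Enriques--Severi--Zariski. It reduces the problem to a degree estimate on a curve.
\end{itemize}

\subsection{Outline of the paper}

Section~\ref{sec:models} constructs the formal model, and Section~\ref{sec:two} proves the two-constants theorem. Section~\ref{sec:lattice} introduces the lattice and establishes the Harnack inequality for it. Sections~\ref{sec:degree} and~\ref{sec:vanishing} contain the degree estimate and the vanishing theorem. The main results are deduced in Section~\ref{sec:proof}.

\section{Normalized formal models}\label{sec:models}

Points and open subsets of rigid spaces are understood in the sense of Berkovich, and affinoids are strict. Formal models are admissible formal $\cO_C$-schemes. For a module or sheaf $\cG$ over $\cO_C$ we write $\ol\cG=\cG/\fm\cG$. We freely use that an $\cO_C$-torsion-free module of finite type on a formal model is coherent \cite[\S1]{BL1}.

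\begin{mydef}
A formal model $\fX$ of $X$ is \emph{normalized} if $\cO_\fX=\spc_*\cO_X^\circ$. A \emph{normalized formal blow-up} is an admissible blow-up followed by the normalization $\Spf(\spc_*\cO_X^\circ)$, as in \cite[\S5]{Dine}.
\end{mydef}

We recall what the Grauert--Remmert finiteness theorem \cite[\S6.4]{BGR} and the description of the Shilov boundary \cite[Proposition~2.4.4]{Ber90} give in our situation. The normalization of a formal model is finite over it. If $\fX$ is normalized, its special fiber $Y$ is reduced of pure dimension $d$. We denote its irreducible components by $Y_i$ and their generic points by $\eta_i$. There is a unique point $x_i\in X$ that specializes to $\eta_i$. The ring $\cO_{\fX,\eta_i}$ is a valuation ring for $|\cdot(x_i)|$, with value group $|C^\times|$.

If $\pi\colon X'\to X$ is finite étale of degree $r$, then
\[
\cA=\spc_*\pi_*\cO_{X'}^\circ
\]
is a coherent $\cO_\fX$-algebra. Over an open $\mathfrak W\subseteq\fX$, its sections are the functions $f$ satisfying
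\begin{equation}\label{eq:shilov}
|f(x')|\le1\quad\text{for all }\eta_i\in\mathfrak W\text{ and all }x'\in\pi^{-1}(x_i).
\end{equation}
The algebra $\ol\cA$ is reduced and has rank $r$ at each $\eta_i$. As an $\cO_Y$-module it has no other associated points. A section of $\cA$ with absolute value $1$ at all points above $x_i$ is invertible in $\cA_{\eta_i}$.

\begin{mydef}[Divisorial points and the different]\label{def:divisorial}
A point of $X$ is \emph{divisorial} if it is one of the points $x_i$ for some normalized model $\fX$. Both $\Spf\cA$ and $\fX$ are smooth over $\cO_C$ at the generic points of their special fibers. For a Galois cover $\pi$ we put $\delta_\pi(x_i)=-\log|J(x')|$, where $x'$ lies above $x_i$ and $J$ is the Jacobian of $\Spf\cA\to\fX$ at the specialization of $x'$. This depends neither on $x'$ nor on $\fX$.
\end{mydef}

\begin{lemma}\label{lem:basechange}
Let $\fV\to\Spf R$ be a proper morphism of admissible formal schemes, and let $\cG$ be a coherent $\cO_C$-flat sheaf on $\fV$.
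\begin{enumerate}[(1)]
\item If $H^u(\ol\cG)=0$ for all $u>0$, then $H^0(\cG)\to H^0(\ol\cG)$ is surjective.
\item If $R=\cO_C$, then $\dim_C H^u(\cG)\otimes C\le\dim_kH^u(\ol\cG)$ for all $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \v Cech complex of $\cG$ is a bounded complex of flat $\cO_C$-modules. Its cohomology is finitely generated over $R$ by \cite{Ullrich}, and its reduction computes the cohomology of $\ol\cG$. Since $k$ has flat dimension one over $\cO_C$, there are exact sequences
\[
0\to H^u(\cG)\otimes k\to H^u(\ol\cG)\to\operatorname{Tor}_1^{\cO_C}(H^{u+1}(\cG),k)\to0.
\]
Both assertions follow from Nakayama's lemma.
\end{proof}

\begin{mydef}
A \emph{chart} of $X$ is a pair $(V,\Omega)$ of the following kind. The set $V\subseteq X$ is an affinoid domain, equipped with a closed immersion into a closed unit polydisc with coordinates $T_1,\dots,T_N$. The set $\Omega$ is a connected component of $\{x\in V:\max_l|T_l(x)|<1\}$.
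\end{mydef}

The set $\Omega$ lies in the interior of $V$, so it is open in $X$. By Kiehl's definition of properness and by compactness, there are finitely many charts $(V_a,\Omega_a)$ with $X=\bigcup_a\Omega_a$. We fix them, together with the vector bundle $E$.

\begin{lemma}\label{lem:model}
Every formal model of $X$ has a normalized formal blow-up $\fX$ with the following properties.
\begin{enumerate}[(1)]
\item Each $V_a$ is the generic fiber of an open $\fV_a\subseteq\fX$ which is projective over $\Spf\cO^\circ(V_a)$.
\item The bundles $\omega_X$ and $E$ extend to vector bundles $\cK$ and $\cE$ on $\fX$.
\item Each nonempty intersection $\Omega_a\cap\Omega_b$ contains one of the points $x_i$.
\item If $x_i\in\Omega_a$, then $Y_i$ is projective and contained in $\fV_a$. Moreover, $\Omega_a$ contains an affinoid domain with Shilov boundary $\{x_i\}$.
\end{enumerate}
In particular $\fX$ is proper over $\cO_C$.
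\end{lemma}

\begin{proof}
Choose a nonempty affinoid domain in each nonempty $\Omega_a\cap\Omega_b$. By Raynaud's theory \cite[\S4]{BL1}, after an admissible blow-up these domains and the $V_a$ come from open formal subschemes. The resulting model of $V_a$ and $\Spf\cO^\circ(V_a)$ have a common admissible blow-up, and admissible blow-ups of open formal subschemes extend to the whole model. This gives (1), and flattening \cite{BL2} gives (2). These properties persist under further blow-ups and under normalization. Each of the chosen domains then contains some $x_i$, which is (3).

Suppose $x_i\in\Omega_a$. The reduction of $V_a$ is finite over $\operatorname{Spec}k[T]$, and the $T_l$ vanish at $\eta_i$. Hence $Y_i\cap\fV_a$ lies in a closed fiber of the projective morphism in (1). It is therefore projective. As $Y$ is separated, it equals $Y_i$. Finally, take an affine open neighbourhood of $\eta_i$ in $\fX$ that meets no other component. Its generic fiber has Shilov boundary $\{x_i\}$. It is thus connected and all $|T_l|$ are less than $1$ on it, so it lies in $\Omega_a$.
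\end{proof}

\begin{notation}\label{not:model}
We fix such a model $\fX$. We write $Y^a$ for the special fiber of $\fV_a$, and choose a line bundle $\cO(1)$ on $\fV_a$ that is very ample on $Y^a$. For each $i$ we choose $a(i)$ with $x_i\in\Omega_{a(i)}$. We polarize $Y_i$ by the bundle $\cO(1)$ of $\fV_{a(i)}$, and choose a finite linear projection $\rho_i\colon Y_i\to\mathbb P^d_k$. For a coherent sheaf $\cG$ on $\fX$, we write $\cG_i$ for the quotient of $\cG|_{Y_i}$ by its torsion.

A quantity is called \emph{uniform} if it depends only on these data, and not on the cover. The letter $c$ denotes a uniform positive constant, which may change from line to line.
\end{notation}

\section{A two-constants theorem}\label{sec:two}

\begin{prop}\label{prop:two}
Let $(V,\Omega)$ be a chart, $W\subseteq\Omega$ a nonempty affinoid domain and $x\in\Omega$. There is $\theta>0$ such that
\[
|f(x)|\le|f|_W^{\,\theta}\qquad\text{for all }f\in\cO^\circ(V).
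\]
\end{prop}

\begin{proof}
Since $C$ is algebraically closed, extending it preserves connectedness and supremum norms. So we may assume $x\in\Omega(C)$. We use three known facts about curves.
\begin{enumerate}[(a)]
\item Any two $C$-points of a connected rigid space are joined by a finite chain of images of connected smooth affinoid curves, consecutive ones having a $C$-point in common; see \cite[Theorem~6.1.1]{deJong} and \cite[Theorem~4.1.1]{Ber07}.
\item A connected smooth affinoid curve $\Gamma$ is an affinoid domain in a smooth projective curve $\Gamma^{\rm pr}$. The rational functions without poles on $\Gamma$ are dense in $\cO(\Gamma)$ \cite{vdP80,FM}.
\item Let $\Gamma^+$ be an open neighbourhood of $\Gamma$ in $\Gamma^{\rm pr}$, let $\Delta\subseteq\Gamma$ be a closed disc, and let $y\in\Gamma(C)$. There is $\theta'>0$ with $|\Phi(y)|\le|\Phi|_\Delta^{\theta'}$ for all analytic functions $\Phi$ on $\Gamma^+$ bounded by $1$.
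\end{enumerate}
Fact (c) is the subharmonicity of $\log|\Phi|$ \cite[Chapter~3]{Thuillier}. Indeed, choose an affinoid neighbourhood $\Gamma_1\subseteq\Gamma^+$ of $\Gamma$ and let $\zeta$ be the Shilov point of $\Delta$. The component of $\operatorname{Int}(\Gamma_1)\setminus\{\zeta\}$ containing $y$ has a finite boundary that contains $\zeta$. One takes for $\theta'$ the harmonic measure of $\zeta$ seen from $y$.

Let $g=(g_1,\dots,g_n)$ generate the ideal $I$ of $V$ in the polydisc, with all $g_l\in\cO_C\langle T\rangle$. By smoothness there is a matrix $B$ over $C\langle T\rangle$ such that $g(T-Bg)$ has entries in $I^2$. For small $\epsilon\in|C^\times|$, Newton's iteration therefore converges on $\{|g|\le\epsilon\}$ to a retraction $\psi$ onto $V$; compare \cite{Elkik}. The set
\[
O=\{|T|<1,\ |g|<\epsilon\}
\]
is open in affine space, contains $\Omega$, and is stable under translations of norm less than $\epsilon$. For $f\in\cO^\circ(V)$, the function $f\circ\psi$ is bounded by $1$ on $O$.

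Call $z\in\Omega(C)$ \emph{controlled} if there are $\delta\in(0,\epsilon)$ and $\theta>0$ such that, for all $f\in\cO^\circ(V)$, we have $|f\circ\psi|\le|f|_W^\theta$ on the closed polydisc $D(z,\delta)$. Every point of $W(C)$ is controlled, because $\psi$ maps a small polydisc around it into $W$. By (a), it remains to consider a map $\gamma\colon\Gamma\to\Omega$ from a connected smooth affinoid curve and points $y_0,y_1\in\Gamma(C)$. We must show that if $\gamma(y_0)$ is controlled, say by $\delta$ and $\theta$, then so is $\gamma(y_1)$.

Choose a closed disc $\Delta$ around $y_0$ with $\gamma(\Delta)\subseteq D(\gamma(y_0),\delta)$. By (b), there is a tuple $\gamma'$ of rational functions with $|\gamma'-\gamma|_\Gamma\le\delta$. Then $\Gamma^+=\gamma'^{-1}(O)$ is an open neighbourhood of $\Gamma$. For $v\in C^N$ with $|v|\le\delta$, the function $\Phi_v=f\circ\psi\circ(\gamma'+v)$ is bounded by $1$ on $\Gamma^+$ and by $|f|_W^\theta$ on $\Delta$. By (c),
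\[
|\Phi_v(y_1)|\le|f|_W^{\theta\theta'},
\]
with $\theta'$ independent of $f$ and $v$. The points $\gamma'(y_1)+v$ run through all $C$-points of $D(\gamma(y_1),\delta)$, so $\gamma(y_1)$ is controlled.
\end{proof}

\section{The Cartier lattice}\label{sec:lattice}

From now on $\pi\colon X'\to X$ is a Galois cover with group $G$ and degree $r$. We put $\cF=\cA\otimes\cK$. Since $\pi$ is étale, the generic fiber of $\cF$ is $\pi_*\omega_{X'}$. Absolute values of sections are measured using local trivializations of $\cK$ and $\cO(1)$ on the formal model.

Let $F$ be the absolute Frobenius and $q=p^e$. As $\cO_C$ is perfect, $F$ is finite on $\fX$, and the $q$-th powers of the elements of $\fm$ generate $\fm$. Hence
\[
\cP=F^e_*\cF
\]
is a coherent $\cO_C$-flat $\cA$-module, and $\ol\cP=F^e_*\ol\cF$.

\begin{lemma}\label{lem:frobenius}
For all sufficiently large $e$, depending on the cover, the following hold.
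\begin{enumerate}[(1)]
\item $H^u(Y^a,\ol\cP(j))=0$ for all $a$, all $u>0$ and all $j\ge1$.
\item $\cP(d+1)$ is globally generated on each $\fV_a$.
\item Each $\rho_{i*}\cP_i$ embeds in a trivial vector bundle on $\mathbb P^d_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ol\cP(j)=F^e_*(\ol\cF(qj))$, and $Y^a$ is projective over an affine scheme. So (1) is Serre vanishing. It implies that $\ol\cP$ is $(d+1)$-regular on $Y^a$, so $\ol\cP(d+1)$ is globally generated. Lemma~\ref{lem:basechange}(1) and Nakayama's lemma give (2).

For (3), embed the torsion-free sheaf $\rho_{i*}\cF_i$ in a sum of copies of $\cO(N)$, for some $N\ge0$. Then $\rho_{i*}\cP_i=F^e_*\rho_{i*}\cF_i$ embeds in a sum of copies of $F^e_*\cO(N)$. Sorting monomials by their exponents modulo $q$ shows that, for $q>N$, this is a sum of line bundles of degree at most zero.
\end{proof}

We fix such an $e\ge1$. The iterated Cartier operator is a surjective, $G$-equivariant, $\cO_{X'}$-linear map $\kappa\colon F^e_*\omega_{X'}\to\omega_{X'}$.

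\begin{mydef}[Cartier lattice]
We let $\cM=\kappa(\cP)\subseteq\cF\otimes C$. For $x'\in\pi^{-1}(x_i)$ we put
\[
\mu_i=\max\{|w(x')|:w\in\cM_{\eta_i}\},
\]
and we choose $\lambda_i\in C^\times$ with $|\lambda_i|=\mu_i$.
\end{mydef}

The sheaf $\cM$ is a coherent, $\cO_C$-flat, $G$-stable $\cA$-module with generic fiber $\pi_*\omega_{X'}$. Since $G$ acts transitively on $\pi^{-1}(x_i)$, the number $\mu_i$ does not depend on $x'$.

\begin{lemma}\label{lem:section}
For each $a$ there is $\sigma_a\in H^0(\fV_a,\cP(d+1))$ such that $s_a=\kappa(\sigma_a)$ satisfies $|s_a(x')|=\mu_i$ for all $x_i\in V_a$ and all $x'\in\pi^{-1}(x_i)$.
\end{lemma}

\begin{proof}
For each such $x'$, the residue class of $\kappa(\sigma)/\lambda_i$ at $x'$ defines a $k$-linear map on $H^0(\fV_a,\cP(d+1))\otimes k$. It is nonzero by Lemma~\ref{lem:frobenius}(2). A vector space over the infinite field $k$ is not a finite union of proper subspaces.
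\end{proof}

\begin{prop}[Harnack inequality]\label{prop:harnack}
There is a uniform $\tau\in(0,1)$ such that $\tau\mu_j\le\mu_i$ for all $i,j$.
\end{prop}

\begin{proof}
On the affinoid $V_a$ choose, independently of the cover, a section $\ell_a$ of the generic fiber of $\cK^{-1}(-d-1)$ with $0<|\ell_a(x_i)|\le1$ for all $x_i\in V_a$. Let $\mu=\max_i\mu_i$ and choose $\lambda\in C$ with $|\lambda|=\mu$. The function
\[
f_a=\operatorname{Norm}_{X'/X}(\ell_as_a/\lambda)\in\cO(V_a)
\]
satisfies $|f_a(x_i)|=(|\ell_a(x_i)|\,\mu_i/\mu)^r$ for all $x_i\in V_a$. In particular $f_a\in\cO^\circ(V_a)$.

Let $x_i,x_j\in\Omega_a$. Apply Proposition~\ref{prop:two} to the point $x_i$ and to a domain $W\subseteq\Omega_a$ with Shilov boundary $\{x_j\}$. After taking $r$-th roots we obtain a uniform $\theta>0$ with
\begin{equation}\label{eq:step}
|\ell_a(x_i)|\cdot\frac{\mu_i}{\mu}\le\Bigl(\frac{\mu_j}{\mu}\Bigr)^{\theta}.
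\end{equation}
Join two indices if the corresponding points lie in a common $\Omega_a$. The resulting finite graph is connected, by Lemma~\ref{lem:model}(3) and the connectedness of $X$. Start at an index with $\mu_i=\mu$ and apply \eqref{eq:step} along paths. This gives a uniform positive lower bound for every $\mu_j/\mu$.
\end{proof}

For each $i$ we can now choose, independently of the cover, a section
\[
g_i\in H^0(\fV_{a(i)},\cK^{-1}(n))\quad\text{with}\quad|g_i(x_i)|=1,\qquad|g_i(x_j)|<\tau\quad(j\ne i,\ x_j\in V_{a(i)}).
\]
To construct it, take a section of a high power of $\cO(1)$ on $Y^{a(i)}$ that vanishes on all components except $Y_i$ and is nonzero at $\eta_i$. Lift it by Lemma~\ref{lem:basechange} and raise the lift to a large power. Then multiply by a section of a high twist of $\cK^{-1}$ that is nonzero at $\eta_i$. We may use the same uniform $n\ge0$ for all $i$, and we set $m=n+d+1$.

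\begin{prop}\label{prop:factor}
Put $a=a(i)$ and $h_i=g_is_a/\lambda_i$. Then $h_i$ is a section of $\cA(m)$ over $\fV_a$ and is invertible at $\eta_i$. On $\fV_a$, multiplication by $h_i$ factors as
\[
\cM\xrightarrow{\ \alpha\ }\cP(m)\xrightarrow{\ \kappa\ }\cM(m).
\]
\end{prop}

\begin{proof}
Let $w$ be a local section of $\cM$. At a point above $x_j$ we have
\[
|g_iw/\lambda_i|\le|g_i(x_j)|\,\mu_j/\mu_i\le1
\]
by Proposition~\ref{prop:harnack}. By \eqref{eq:shilov}, $g_iw/\lambda_i$ is therefore a section of $\cA(n)$. Applied to $s_a$, this shows that $h_i$ is a section of $\cA(m)$. It has absolute value $1$ at every point above $x_i$, so it is invertible at $\eta_i$.

Using the $\cA$-module structure of $\cP$, define $\alpha(w)=(g_iw/\lambda_i)\cdot\sigma_a$. Then $\kappa(\alpha(w))=(g_iw/\lambda_i)s_a=h_iw$. The last equality holds because $\omega_{X'}$ has rank one.
\end{proof}

\begin{cor}\label{cor:slope}
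The sheaf $\rho_{i*}\cM_i$, which has rank $R_i=r\deg Y_i$, embeds in $\cO(m)^{R_i}$.
\end{cor}

\begin{proof}
The map $\cM_i\to\cP_i(m)$ induced by $\alpha$ is injective at $\eta_i$, hence injective. By Lemma~\ref{lem:frobenius}(3), $\rho_{i*}\cM_i$ embeds in a sum of copies of $\cO(m)$. The projection to a suitable set of $R_i$ summands remains injective on it.
\end{proof}

\section{Degree estimates}\label{sec:degree}

The reduction $\ol\cM$ may have torsion, and we need to bound it in codimension one. In this section $\xi$ denotes a point of $Y$ whose closure has dimension $d-1$. Let $t_\xi$ be the length of the largest finite-length submodule of $\ol\cM_\xi$. For $\xi\in Y_i$, let $\deg_i\xi$ be the degree of its closure in the polarized variety $Y_i$.

\begin{lemma}\label{lem:length}
Let $\Spf R\subseteq\fX$ be an affine neighbourhood of $\xi$. Let $N_1\subseteq N_2$ be finitely generated $\cO_C$-flat $R$-modules such that $(\ol N_2)_\xi$ has finite length. Then $(\ol N_1)_\xi$ has length at most that of $(\ol N_2)_\xi$.
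\end{lemma}

\begin{proof}
After shrinking, either $N_2=0$ or the support of $\ol N_2$ is the closure of $\xi$. In the second case, lift a Noether normalization of that closure to $z_1,\dots,z_{d-1}\in R$. The map $\cO_C\langle z\rangle\to R/\operatorname{Ann}N_2$ is finite on special fibers, hence finite. So $N_1$ and $N_2$ are finite over $\cO_C\langle z\rangle$.

The localization of $\cO_C\langle z\rangle$ at the prime generated by $\fm$ is a valuation ring with value group $|C^\times|$. Over this ring both modules become torsion-free, hence free. Their ranks are $[k(\xi):k(z)]$ times the lengths in question, and the rank of a submodule is at most the rank of the module.
\end{proof}

\begin{prop}\label{prop:torsion}
For every $i$ we have $\sum_{\xi\in Y_i}t_\xi\deg_i\xi\le cr$.
\end{prop}

\begin{proof}
For each $j$, the determinant of multiplication by $g_jh_j$ on $\ol\cA_{\eta_j}$ is a nonzero rational section $\Delta_j$ of the $r$-th power of $\cK^{-1}(n+m)|_{Y_j}$. Its order at $\xi\in Y_j$ is the length of the cokernel of $g_jh_j$ on $(\cA_j)_\xi$ \cite[Lemma~A.2.6]{Fulton}. Therefore
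\begin{equation}\label{eq:orders}
\ord_\xi\Delta_j\ge0,\qquad\sum_{\xi\in Y_j}\ord_\xi(\Delta_j)\deg_j\xi\le cr.
\end{equation}
We claim that
\begin{equation}\label{eq:local}
t_\xi\le\sum_{j:\,\xi\in Y_j}\ord_\xi\Delta_j .
\end{equation}
Only finitely many $\xi$ lie on more than one component, so \eqref{eq:orders} and \eqref{eq:local} imply the proposition.

Choose an affine neighbourhood $\Spf R$ of $\xi$ that meets only the components $Y_j$ through $\xi$ and lies in the corresponding $\fV_{a(j)}$. Shrink it so that all the line bundles involved are trivial. Write $A$ and $M$ for the sections of $\cA$ and $\cM$ on it. Summing over the components through $\xi$, put
\[
\gamma=\sum_j g_j/\lambda_j\in R\otimes C,\qquad w=\gamma\sum_jg_js_{a(j)}.
\]
Above $x_j$, the $j$-th term of each sum is strictly larger than the others. This follows from Proposition~\ref{prop:harnack} and the choice of the $g_j$. Thus $|\gamma(x_j)|=1/\mu_j$. By \eqref{eq:shilov}, multiplication by $\gamma$ identifies $M$ with an ideal $I\subseteq A$. This ideal contains $w$, and $w$ has the same image as $g_jh_j$ in $\ol A_{\eta_j}$.

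In particular $w$ has absolute value $1$ at every point above every $x_j$. So $A/wA$ is $\cO_C$-flat, and hence so is its submodule $I/wA$. We obtain an exact sequence
\[
0\to\ol A\xrightarrow{\ w\ }\ol I\to\ol{I/wA}\to0.
\]
The module $\ol A_\xi$ has no nonzero submodule of finite length. Hence $t_\xi$ is at most the length of $(\ol{I/wA})_\xi$. By Lemma~\ref{lem:length}, this is at most the length of $(\ol A/w\ol A)_\xi$. Finally, $\ol A_\xi$ embeds with finite colength in $\bigoplus_j(\cA_j)_\xi$, so the cokernels of $w$ on these two modules have the same length. That length is the right-hand side of \eqref{eq:local}.
\end{proof}

For a coherent sheaf $\cG$ on $Y_i$, let $\rk\cG$ and $\deg\cG$ be the rank and the degree of $\rho_{i*}\cG$. Both are additive, and
\begin{equation}\label{eq:hilbert}
\chi(\cG(j))=\rk\cG\cdot\binom{j+d}{d}+\deg\cG\cdot\frac{j^{d-1}}{(d-1)!}+(\text{terms of degree}\le d-2).
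\end{equation}

\begin{cor}\label{cor:degree}
Let $\cN$ be a torsion-free coherent sheaf on $Y_i$, chosen independently of the cover. Then $\deg(\ol\cM\otimes\cN)\le cr$, where $c$ may depend on $\cN$.
\end{cor}

\begin{proof}
Choose an embedding $\cN\subseteq\cO_{Y_i}(n')^b$ that is an isomorphism at $\eta_i$. The induced map $\ol\cM\otimes\cN\to\cM_i(n')^b$ is an isomorphism at $\eta_i$, and its kernel is the torsion subsheaf $\mathcal T$. By Corollary~\ref{cor:slope}, its image has degree at most $cr$. It remains to bound $\deg\mathcal T$.

Outside a uniform finite set of points $\xi\in Y_i$, the module $\cN_\xi$ is free over $\cO_{Y,\xi}$, and then $\mathcal T_\xi$ has length $bt_\xi$. Let $\xi$ be one of the remaining points. The ring $S=\cO_{Y,\xi}$ is reduced of dimension one. So there is a nonzerodivisor $z\in S$ such that multiplication by $z$ on $\cN_\xi$ factors through a finite free $S$-module.

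Let $L$ be the quotient of $\ol\cM_\xi$ by its finite-length part, and let $b'$ be the number of generators of $\cN_\xi$. The finite-length part of $\ol\cM_\xi$ contributes at most $b't_\xi$ to the length of $\mathcal T_\xi$. The rest is the torsion of $L\otimes\cN_\xi$. It is killed by $z$, so it is a quotient of $L'/zL'$ for some submodule $L'\subseteq L^{b'}$. The module $L'$ is torsion-free, of rank at most $b'r$ at each generic point. The associativity formula for multiplicities gives
\[
\operatorname{length}(L'/zL')\le b'r\cdot\operatorname{length}(S/zS).
\]
Thus $\mathcal T_\xi$ has length at most $c(t_\xi+r)$, and Proposition~\ref{prop:torsion} finishes the proof.
\end{proof}

\section{A uniform vanishing theorem}\label{sec:vanishing}

In this section $d\ge2$. We fix $i$ and write $a=a(i)$ and $h=h_i$. Tensor products and cohomology are taken on $Y^a$. Let $D\subsetneq Y_i$ be the closed subset over which $h$ is not invertible in $\ol\cA$.

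\begin{mydef}
Let $\nu\ge1$ and $l\ge1$. A coherent sheaf $\cN$ on $Y_i$ has \emph{type} $(l,\nu)$ if
\[
\dim\Supp\cN\le l,\qquad\dim(D\cap\Supp\cN)\le l-1,
\]
and $\mathbb H^u(\ol\cP\otimes^{\mathbf L}\cN(j))=0$ for all $u>0$ and $j\ge\nu$.
\end{mydef}

\begin{lemma}\label{lem:type}
Every coherent sheaf $\cN$ on $Y_i$ has type $(d,\nu)$, for some $\nu$ independent of the cover.
\end{lemma}

\begin{proof}
Resolve $\cN$ on $Y^a$ by a complex whose term in degree $-v$ is a finite sum of copies of $\cO(-n_v)$. The scheme $Y^a$ has cohomological dimension at most $d$, so only the terms with $v\le d$ matter. By Lemma~\ref{lem:frobenius}(1), any $\nu\ge1$ larger than $n_0,\dots,n_d$ works.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $\cN$ have type $(l,\nu)$ and put $\cG=\ol\cM\otimes\cN$.
\begin{enumerate}[(1)]
\item $H^l(\cG(j))=0$ for $j\ge\nu$.
\item If $l\ge2$, then $H^{l-1}(\cG(j))=0$ for $j\ge\nu+m$.
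\end{enumerate}
\end{prop}

\begin{proof}
We begin with a general remark. Let $\mathcal C$ be a complex in degrees $\le0$ whose cohomology sheaves are supported in dimension at most $l$. Then $\tau_{\le-1}\mathcal C$ has no hypercohomology in degrees $\ge l$. Hence
\begin{equation}\label{eq:edge}
\mathbb H^u(\mathcal C)\to H^u(\mathcal H^0(\mathcal C))\quad\text{is surjective for }u\ge l-1.
\end{equation}
Put $\mathcal Q=\ol\cP\otimes\cN$. By \eqref{eq:edge} we have $H^u(\mathcal Q(j))=0$ for $j\ge\nu$ and $u\ge\max(1,l-1)$. The map $\kappa\colon\mathcal Q\to\cG$ is surjective, and $H^l$ is right exact on sheaves of dimension at most $l$. This proves (1).

Now let $l\ge2$ and $j\ge\nu+m$. We show that the map
\begin{equation}\label{eq:h}
h\colon H^{l-1}(\cG(j-m))\to H^{l-1}(\cG(j))
\end{equation}
is both zero and surjective. It is zero because, by Proposition~\ref{prop:factor}, it factors through $H^{l-1}(\mathcal Q(j))=0$.

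For surjectivity, consider the cone of
\[
h\colon\ol\cP\otimes^{\mathbf L}\cN(j-m)\to\ol\cP\otimes^{\mathbf L}\cN(j).
\]
It has no hypercohomology in positive degrees. By \eqref{eq:edge}, the sheaf $\mathcal Q(j)/h\mathcal Q(j-m)$ has no $H^{l-1}$. This sheaf is supported on $D\cap\Supp\cN$, which has dimension at most $l-1$. Since $\kappa$ is $\cA$-linear, it surjects onto the cokernel of $h\colon\cG(j-m)\to\cG(j)$. So that cokernel has no $H^{l-1}$ either. The kernel of the same map is also supported on $D\cap\Supp\cN$, so it has no $H^l$. These two vanishings imply that \eqref{eq:h} is surjective.
\end{proof}

\begin{cor}\label{cor:component}
Let $\cN$ be a torsion-free coherent sheaf on $Y_i$, chosen independently of the cover. Then $h^{d-1}(\ol\cM\otimes\cN)\le cr$, where $c$ may depend on $\cN$.
\end{cor}

\begin{proof}
Take $\nu$ as in Lemma~\ref{lem:type} and put $\nu'=\nu+m$. Starting from $\cN^{(d)}=\cN$, we construct sheaves $\cN^{(l)}$ of type $(l,\nu)$ for $l=d,\dots,1$. We write $\cG^{(l)}=\ol\cM\otimes\cN^{(l)}$.

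Given $\cN^{(l)}$ with $l\ge2$, choose $f\in H^0(Y_i,\cO(\nu'))$ that does not vanish at any associated point of $\cN^{(l)}$ or $\cG^{(l)}$, nor at any generic point of $D\cap\Supp\cN^{(l)}$. Define $\cN^{(l-1)}$ by
\[
0\to\cN^{(l)}\xrightarrow{\ f\ }\cN^{(l)}(\nu')\to\cN^{(l-1)}\to0.
\]
The long exact sequence of hypercohomology shows that it has type $(l-1,\nu)$. By the choice of $f$, the sequence
\begin{equation}\label{eq:cut}
0\to\cG^{(l)}\to\cG^{(l)}(\nu')\to\cG^{(l-1)}\to0
\end{equation}
is exact as well. Proposition~\ref{prop:vanishing}(2) gives $h^{l-1}(\cG^{(l)})\le h^{l-2}(\cG^{(l-1)})$. Therefore
\[
h^{d-1}(\cG^{(d)})\le h^0(\cG^{(1)})\le h^0(\cG^{(1)}(\nu))=\chi(\cG^{(1)}(\nu)).
\]
The second inequality comes from multiplication by a general section of $\cO(\nu)$, and the equality is Proposition~\ref{prop:vanishing}(1).

By \eqref{eq:cut}, the Hilbert polynomial of $\cG^{(1)}$ is the $(d-1)$-st finite difference, with step $\nu'$, of that of $\cG^{(d)}$. So \eqref{eq:hilbert} yields
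\[
\chi(\cG^{(1)}(\nu))\le c\cdot\rk\cG^{(d)}+(\nu')^{d-1}\deg\cG^{(d)}.
\]
We have $\rk\cG^{(d)}=r\cdot\rk\cN$, and $\deg\cG^{(d)}\le cr$ by Corollary~\ref{cor:degree}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Serre duality holds on the smooth proper rigid space $X'$ \cite{vdP92,Beyer}, and $\omega_{X'}=\pi^*\omega_X$. Since $E$ is arbitrary, it suffices to bound $h^0(X',\pi^*E)$ and, for $d\ge2$, $h^{d-1}(X',\omega_{X'}\otimes\pi^*E)$.

By Lemma~\ref{lem:basechange}(2), the first number is at most
\[
h^0(Y,\ol\cA\otimes\ol\cE)\le\sum_ih^0(Y_i,\cA_i\otimes\ol\cE).
\]
Multiplication by $s_{a(i)}$ embeds $\cA_i$ in $\cM_i(d+1)$, because $h_i$ is invertible at $\eta_i$. Hence $\cA_i\otimes\ol\cE$ embeds in a uniform number of copies of a uniform twist of $\cM_i$. Corollary~\ref{cor:slope} gives the bound $cr$.

Likewise, the second number is at most $h^{d-1}(Y,\ol\cM\otimes\ol\cE)$. Consider an exact sequence $0\to\cN'\to\cN\to\cN''\to0$ of coherent sheaves on $Y$. Since $Y$ is reduced, the kernel of $\ol\cM\otimes\cN'\to\ol\cM\otimes\cN$ vanishes at the generic points, and so it has no $H^d$. It follows that
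\[
h^{d-1}(\ol\cM\otimes\cN)\le h^{d-1}(\ol\cM\otimes\cN')+h^{d-1}(\ol\cM\otimes\cN'').
\]
Filter $\ol\cE$ by the subsheaves of sections vanishing on $Y_1\cup\dots\cup Y_i$. The $i$-th graded piece is a torsion-free sheaf on $Y_i$ that does not depend on the cover. Corollary~\ref{cor:component}, applied to each piece, completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $F$ be a $p$-linear endomorphism of a finite-dimensional $C$-vector space. Then $F-1$ is surjective, and the $\mathbb F_p$-dimension of its kernel is at most the $C$-dimension of the space. The Artin--Schreier sequence therefore gives
\[
\dim_{\mathbb F_p}H^u_{\text{\rm ét}}(X',\mathbb F_p)\le\dim_CH^u(X',\cO_{X'})\qquad\text{for all }u.
\]
For the Galois cover $X'$ attached to $U$, we have $H^1(U,\mathbb F_p)=H^1_{\text{\rm ét}}(X',\mathbb F_p)$. So \eqref{eq:schreier} follows from Theorem~\ref{thm:main} with $E=\cO_X$. If $d\le3$, the theorem covers every degree in which coherent cohomology can be nonzero, and we apply it to the bundles $\Omega^v_X$.
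\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
By Lemma~\ref{lem:model} we may choose $\fX$ so that $x$ and $y$ are among the points $x_i$. At $\eta_i$, write $\cK=b_i\,\Omega^d_{\fX/\cO_C}$ with a uniform $b_i\in C^\times$. Let $\eta'$ be a point of $\fX'=\Spf\cA$ above $\eta_i$, and put $\Lambda=(\Omega^d_{\fX'/\cO_C})_{\eta'}$. By Definition~\ref{def:divisorial}, the stalk of $\cF$ at $\eta'$ is $\beta_i\Lambda$, where $\beta_i\in C^\times$ satisfies
\[
\log|\beta_i|=\log|b_i|-\delta_\pi(x_i).
\]
Since $\fX'$ is smooth at $\eta'$ over the perfect ring $\cO_C$, we have $\kappa(\Lambda)=\Lambda$. The stalk of $\cM$ at $\eta'$ is therefore $\kappa(\beta_i\Lambda)=\beta_i^{1/q}\Lambda$. Consequently
\[
\log\mu_i=(1-1/q)\bigl(\delta_\pi(x_i)-\log|b_i|\bigr).
\]
As $1-1/q\ge1/2$, Proposition~\ref{prop:harnack} bounds $|\delta_\pi(x_i)-\delta_\pi(x_j)|$ uniformly.
\end{proof}

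\end{document}
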